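\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand*{\Cst}{\textup{C}^*}
\newcommand*{\K}{\mathbb K}
\newcommand*{\Bd}{\mathbb B}
\newcommand*{\W}{\mathbb W}
\newcommand*{\F}{\mathbb F}
\newcommand*{\G}{\mathbb G}
\newcommand*{\HH}{\mathcal H}
\newcommand*{\LL}{\mathcal L}
\newcommand*{\UU}{\mathcal U}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\Sl}{\mathcal S}
\newcommand*{\Dom}{\mathcal D}
\newcommand*{\YD}{\mathcal{YD}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\Mor}{\mathrm{Mor}}

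\begin{document}

\title[A short construction of braided quantum groups]{A short construction of braided $\textup{C}^*$-quantum groups from multiplicative unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Roy associates a braided \(\Cst\)-quantum group to every manageable braided multiplicative unitary over a regular \(\Cst\)-quantum group. The original proof finds the underlying algebra by applying Landstad--Vaes theory to a quantum group with projection. We give a short proof that needs neither ingredient. We first verify the Podle\'s conditions for the closed linear space of slices. They turn the multiplier property of an ordinary multiplicative unitary into a single identity, which shows both that the slices form a \(\Cst\)-algebra and that the braided unitary is a multiplier.
\end{abstract}

\maketitle

\section{Introduction}

An idempotent endomorphism splits a group into a semidirect product of its kernel and its image. Radford~\cite{Rad} found that Hopf algebras split in the same way, provided the kernel is allowed to be a Hopf algebra in the braided category of Yetter--Drinfeld modules over the image. The inverse construction is Majid's bosonization~\cite{Maj}. To carry this picture over to locally compact quantum groups, one has to construct braided quantum groups at the level of \(\Cst\)-algebras.

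Ordinary \(\Cst\)-quantum groups come from multiplicative unitaries, by the work of Baaj and Skandalis~\cite{BS} and of Woronowicz~\cite{Wor}. In the braided case one starts from a Hilbert space~\(\LL\) with compatible representations of a \(\Cst\)-quantum group~\(\G\) and of its dual, and from an invariant unitary~\(\F\) on \(\LL\otimes\LL\) that solves the braided pentagon equation. The candidate for the algebra of the braided quantum group is the closed linear space
\[
 B=[(\omega\otimes\id)\F : \omega\in\Bd(\LL)_*].
\]
The main difficulty is to show that \(B\) is a \(\Cst\)-algebra. The braiding already obstructs the usual proof that \(B\) is closed under products.

B\"ucher and Roy~\cite{BR} treated this problem under regularity assumptions on the braiding and on the unitary itself. Meyer, Roy and Woronowicz~\cite{MRW3} defined manageability for~\(\F\) and attached to~\(\F\) an ordinary manageable multiplicative unitary~\(\W^C\), but did not construct~\(B\). Roy~\cite[Theorem~5.1]{Roy} then proved that a manageable~\(\F\) generates a braided \(\Cst\)-quantum group whenever \(\G\) is regular. He equips the quantum group~\(C\) generated by~\(\W^C\) with a projection, converts the projection into a \(\G\)-product, and identifies a copy of~\(B\) with the Landstad--Vaes algebra of this \(\G\)-product. The Landstad--Vaes theorem \cite{Vaes,RW} supplies the \(\Cst\)-algebra structure and the action of~\(\hat\G\). The action of~\(\G\) is extracted from a right quantum group homomorphism. We know of no other proof.

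\medskip

The purpose of this article is to give a short proof of Roy's theorem in its full generality (Theorem~\ref{thm:main}). It rests on two observations.
\begin{enumerate}
\item The Podle\'s conditions make sense for the linear space~\(B\). They follow directly from the invariance of~\(\F\) and the regularity of~\(\G\).
\item Woronowicz's theorem gives \((\K\otimes C)\W^C=\K\otimes C\), where \(\K\) denotes the compact operators. After multiplication by the compact operators on one more leg, the Podle\'s condition for~\(\hat\G\) turns this into
\[
 (\K(\LL)\otimes B)\F=\K(\LL)\otimes B.
\]
Multiplying by~\(\F^*\) and slicing gives \(B=[BB^*]\), so \(B\) is a \(\Cst\)-algebra.
\end{enumerate}
Projections, quantum group homomorphisms and Landstad--Vaes theory play no part. We also prove the properties of~\(\W^C\) that \cite{Roy} imports from~\cite{MRW3}. Thus we quote only Woronowicz's theory of ordinary multiplicative unitaries, and the facts about the braiding and the twisted tensor product that are needed to state the theorem. We do not revisit the applications in~\cite{Roy} to duality and to the classification of quantum groups with projection.

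Several ideas come from earlier work. The multiplication by compact operators in~(2) appears in Roy's proof of the multiplier property of~\(\F\), at a stage where \(B\) is already known to be a Yetter--Drinfeld \(\Cst\)-algebra. The new point is that, thanks to~(1), this step can come first and then yields the \(\Cst\)-algebra structure. Our treatment of the comultiplication is essentially Roy's. The calculus of closed linear spans goes back to~\cite{BS}. Lemma~\ref{lem:regular} is a standard consequence of regularity, and Proposition~\ref{prop:podles} is close in spirit to the passage from weak to strong continuity of actions in \cite[Section~5]{BSV}.

Section~\ref{sec:prelim} collects the definitions and the quoted results. Section~\ref{sec:podles} proves the Podle\'s conditions, and Section~\ref{sec:ordinary} deals with~\(\W^C\). The theorem is proved in Section~\ref{sec:main}.

\section{Preliminaries}
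\label{sec:prelim}

Hilbert spaces are nonzero and separable, and inner products are linear in the second variable. We write \(\Mult(D)\) for the multiplier algebra of a \(\Cst\)-algebra~\(D\) and \(\UU(D)\) for its unitary group. The set of nondegenerate \(^*\)-homomorphisms \(D\to\Mult(D')\) is \(\Mor(D,D')\). The flips of Hilbert spaces and of algebras are \(\Sigma\) and~\(\sigma\).

Square brackets denote norm closed linear spans. For closed linear spaces of operators \(\mathcal X\) and~\(\mathcal Y\), we put \(\mathcal X\otimes\mathcal Y=[x\otimes y : x\in\mathcal X,\ y\in\mathcal Y]\). Leg numbering is applied to such spaces as well as to operators. In particular, \(\K_i\) stands for the compact operators on the \(i\)th leg of the tensor product at hand.

For \(T\in\Bd(\HH_1\otimes\HH_2)\) and \(x,y\in\HH_1\), let \(T(x,y)=(\langle x|\otimes1)T(|y\rangle\otimes1)\), and let
\[
 \Sl(T)=[T(x,y) : x,y\in\HH_1]=[(\omega\otimes\id)T : \omega\in\Bd(\HH_1)_*]
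\]
be the \emph{space of slices} of~\(T\). Testing with rank one operators shows that
\begin{equation}
\label{eq:slice}
 [\K_1T\K_1]=\K(\HH_1)\otimes\Sl(T).
\end{equation}
Two further facts will be used without comment. First, \(\K(\HH_1)\otimes\mathcal X=\K(\HH_1)\otimes\mathcal Y\) implies \(\mathcal X=\mathcal Y\), by slicing. Secondly, a \(\Cst\)-algebra absorbs its unitary multipliers: \(DT=D=TD\) for \(T\in\UU(D)\).

\subsection{C*-quantum groups, representations and actions}

Let \(P\) be a strictly positive operator on~\(\HH_2\), that is, a positive self-adjoint operator with trivial kernel. We call \(\widetilde T\in\Bd(\overline{\HH}_1\otimes\HH_2)\) a \emph{\(P\)-transpose} of \(T\in\Bd(\HH_1\otimes\HH_2)\) if
\[
 \langle x\otimes u\,|\,T\,|\,y\otimes v\rangle
 =\langle \bar y\otimes Pu\,|\,\widetilde T\,|\,\bar x\otimes P^{-1}v\rangle
\]
for all \(x,y\in\HH_1\), \(u\in\Dom(P)\) and \(v\in\Dom(P^{-1})\). A unitary~\(\W\) on \(\HH\otimes\HH\) is \emph{multiplicative} if \(\W_{23}\W_{12}=\W_{12}\W_{13}\W_{23}\). It is \emph{manageable} if, for some strictly positive~\(Q\) on~\(\HH\), it commutes with \(Q\otimes Q\) and has a unitary \(Q\)-transpose~\(\widetilde\W\).

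\begin{theorem}[{\cite[Section~1]{Wor}, \cite[Lemma~40]{SW}}]
\label{thm:wor}
Let \(\W\) be a manageable multiplicative unitary on \(\HH\otimes\HH\), with \(Q\) as above.
\begin{enumerate}
\item The multiplicative unitary \(\hat\W=\Sigma\W^*\Sigma\) is manageable. The spaces \(A=\Sl(\W)\) and \(\hat A=\Sl(\hat\W)\) are nondegenerate \(\Cst\)-subalgebras of~\(\Bd(\HH)\), and \(\W\in\UU(\hat A\otimes A)\subseteq\UU(\K(\HH)\otimes A)\).
\item The formula \(\Delta_A(a)=\W(a\otimes1)\W^*\) defines \(\Delta_A\in\Mor(A,A\otimes A)\).
\item There are involutive \(^*\)-antiautomorphisms \(R\) of~\(A\) and \(\hat R\) of~\(\hat A\) with \(\Delta_AR=\sigma(R\otimes R)\Delta_A\) and \((\hat R\otimes R)\W=\W\).
\item Every \(U\in\UU(\K(\LL)\otimes A)\) with \((\id\otimes\Delta_A)U=U_{12}U_{13}\) has a unitary \(Q\)-transpose~\(\widetilde U\).
\end{enumerate}
\end{theorem}

The pair \(\G=(A,\Delta_A)\) is the \emph{\(\Cst\)-quantum group} generated by~\(\W\), and \(\hat\W\) generates its dual~\(\hat\G\). We fix \(\W\), \(Q\) and~\(\G\) from now on. A unitary~\(U\) as in~(4) is a \emph{representation} of~\(\G\) on~\(\LL\). As an operator on \(\LL\otimes\HH\), it satisfies
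\begin{equation}
\label{eq:U}
 \W_{23}U_{12}\W_{23}^*=U_{12}U_{13}.
\end{equation}
The quantum group~\(\G\) is \emph{regular} if
\begin{equation}
\label{eq:regular}
 [A_2\W\hat A_1]=\hat A\otimes A.
\end{equation}
Taking adjoints and flipping the legs shows that \(\hat\G\) is then regular too.

An \emph{action} of~\(\G\) on a \(\Cst\)-algebra~\(D\) is an injective \(\gamma\in\Mor(D,D\otimes A)\) that satisfies \((\gamma\otimes\id)\gamma=(\id\otimes\Delta_A)\gamma\) and the \emph{Podle\'s condition} \([\gamma(D)A_2]=D\otimes A\).

\subsection{Braided multiplicative unitaries}

We fix representations \(U\) of~\(\G\) and \(V\) of~\(\hat\G\) on a Hilbert space~\(\LL\) such that
\begin{equation}
\label{eq:UV}
 V_{12}U_{13}\W_{23}=\W_{23}U_{13}V_{12}.
\end{equation}
Put \(\hat V=\Sigma V^*\Sigma\), an operator on \(\HH\otimes\LL\). The representation condition for~\(V\) and the relation~\eqref{eq:UV} become
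\begin{alignat}{2}
\label{eq:V}
 \hat V_{23}\W_{12}\hat V_{23}^*&=\W_{12}\hat V_{13}
 &\qquad&\text{on }\HH\otimes\HH\otimes\LL,\\
\label{eq:UVhat}
 U_{23}\W_{13}\hat V_{12}&=\hat V_{12}\W_{13}U_{23}
 &\qquad&\text{on }\HH\otimes\LL\otimes\HH.
\end{alignat}
By \cite[Theorem~4.1]{MRW1}, there is a unique unitary~\(Z\) on \(\LL\otimes\LL\) with
\begin{equation}
\label{eq:Z}
 \hat V_{23}^*Z_{13}=U_{12}^*\hat V_{23}^*U_{12}
 \qquad\text{on }\LL\otimes\HH\otimes\LL.
\end{equation}
The \emph{braiding} of \(\LL\otimes\LL\) is \(Z\Sigma\).

\begin{definition}[{\cite[Definitions 3.2 and~3.5]{MRW3}}]
\label{def:bmu}
A \emph{braided multiplicative unitary} over~\(\G\) relative to \((U,V)\) is a unitary~\(\F\) on \(\LL\otimes\LL\) that satisfies the invariance conditions
\begin{equation}
\label{eq:inv}
 U_{13}U_{23}\F_{12}=\F_{12}U_{13}U_{23},\qquad
 V_{13}V_{23}\F_{12}=\F_{12}V_{13}V_{23}
\end{equation}
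and the braided pentagon equation
\begin{equation}
\label{eq:pent}
 \F_{23}\F_{12}\F_{23}^*=\F_{12}\,Z_{23}\F_{13}Z_{23}^*.
\end{equation}
It is \emph{manageable} if there is a strictly positive operator~\(Q_\LL\) on~\(\LL\) such that
\begin{enumerate}
\item \(U\), \(\hat V\) and~\(\F\) commute with \(Q_\LL\otimes Q\), \(Q\otimes Q_\LL\) and \(Q_\LL\otimes Q_\LL\), respectively;
\item \(E=Z^*\F\) has a unitary \(Q_\LL\)-transpose~\(\widetilde E\).
\end{enumerate}
\end{definition}

In~\cite{MRW3}, the unitary~\(\widetilde E\) is written as a product \(\widetilde\F\widetilde Z^*\) of two unitaries. We shall not need the factors.

\subsection{Yetter--Drinfeld C*-algebras}
\label{sec:YD}

A \emph{\(\G\)-Yetter--Drinfeld \(\Cst\)-algebra} is a \(\Cst\)-algebra~\(D\) with actions \(\gamma\) of~\(\G\) and \(\hat\gamma\) of~\(\hat\G\) such that
\begin{equation}
\label{eq:YD}
 (\hat\gamma\otimes\id)\gamma(d)
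 =\W_{23}\,\sigma_{23}\bigl((\gamma\otimes\id)\hat\gamma(d)\bigr)\,\W_{23}^*
 \qquad\text{for }d\in D.
\end{equation}
With the morphisms that are equivariant for both actions, these algebras form a category \(\YD(\G)\). It is monoidal for the twisted tensor product~\(\boxtimes\); see \cite{NV}, \cite{MRW1} and \cite[Section~5]{MRW2}. There are arrows \(j_i\colon D_i\to D_1\boxtimes D_2\) with \(D_1\boxtimes D_2=[j_1(D_1)j_2(D_2)]\). They satisfy \((f_1\boxtimes f_2)j_i=j_if_i\) for arrows \(f_1,f_2\), and the associator identifies the three canonical embeddings into a triple product.

Suppose that \(D\subseteq\Bd(\LL)\) is nondegenerate and that its actions are implemented by \(U\) and~\(V\). Then \(D\boxtimes D\) is realised on \(\LL\otimes\LL\) by
\[
 j_1(d)=d\otimes1,\qquad j_2(d)=Z(1\otimes d)Z^*,
\]
and its actions are implemented by \(U_{13}U_{23}\) and \(V_{13}V_{23}\).

\section{The Podle\'s conditions for the space of slices}
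\label{sec:podles}

In this section \(\G\) is regular. We first pass from~\(\W\) to arbitrary representations.

\begin{lemma}
\label{lem:regular}
Every representation~\(U\) of~\(\G\) on a Hilbert space~\(\LL\) satisfies
\[
 [A_2U\K_1]=\K(\LL)\otimes A.
\]
\end{lemma}

\begin{proof}
Applying \(\hat R\otimes R\) to~\eqref{eq:regular} gives \([\hat A_1\W A_2]=\hat A\otimes A\). Since \(\hat A\) is nondegenerate, \([\K_1\W A_2]=\K(\HH)\otimes A\). Using this and~\eqref{eq:U}, we compute on \(\LL\otimes\HH\otimes\HH\):
\begin{align*}
 [\K_1U_{13}A_3\K_2]
 &=[\K_1\K_2U_{12}U_{13}\K_2A_3]
  =[\K_1\K_2\W_{23}U_{12}\W_{23}^*\K_2A_3]\\
 &=[\K_1\K_2\W_{23}A_3U_{12}\K_2]
  =[\K_1\K_2A_3U_{12}\K_2]
  =[\K_1\K_2A_3].
\end{align*}
Hence \([\K_1UA_2]=\K(\LL)\otimes A\) for every representation~\(U\).

Let \(\top\colon\K(\LL)\to\K(\overline\LL)\) be the transposition. Since \(R\) reverses both the product and the comultiplication, \((\top\otimes R)U\) is a representation of~\(\G\) on~\(\overline\LL\). Write down the identity just proved for this representation, and apply the inverse of the anti-isomorphism \(\top\otimes R\). This gives the assertion.
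\end{proof}

\begin{proposition}
\label{prop:podles}
Let \(\F\) satisfy~\eqref{eq:inv}, and let \(B=\Sl(\F)\). Then
\begin{equation}
\label{eq:podles}
 [A_2UB_1U^*]=B\otimes A,\qquad
 [\hat A_2VB_1V^*]=B\otimes\hat A.
\end{equation}
\end{proposition}

\begin{proof}
Invariance means that \(U_{23}\F_{12}U_{23}^*=U_{13}^*\F_{12}U_{13}\). Together with~\eqref{eq:slice} and Lemma~\ref{lem:regular}, this gives
\begin{align*}
 \K(\LL)\otimes[A_2UB_1U^*]
 &=[\K_1A_3U_{23}\F_{12}U_{23}^*\K_1]
  =[\K_1A_3U_{13}^*\F_{12}U_{13}\K_1]\\
 &=[\K_1\F_{12}A_3U_{13}\K_1]
  =[\K_1\F_{12}\K_1A_3]
  =\K(\LL)\otimes B\otimes A.
\end{align*}
This proves the first identity. The second is the same statement for the regular quantum group~\(\hat\G\) and its representation~\(V\).
\end{proof}

\section{From braided to ordinary multiplicative unitaries}
\label{sec:ordinary}

Let \(\F\) be a manageable braided multiplicative unitary over~\(\G\). Regularity is not needed in this section. Define
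\begin{equation}
\label{eq:WC}
 \Phi=\hat V_{23}^*\F_{13}\hat V_{23},\qquad
 Y=U_{12}\Phi,\qquad
 \W^C=\W_{13}Y_{234}.
\end{equation}
The first two unitaries act on \(\LL\otimes\HH\otimes\LL\), and the third on \((\HH\otimes\LL)\otimes(\HH\otimes\LL)\). The unitary~\(\W^C\) and the following result are due to Meyer, Roy and Woronowicz \cite[Theorems 3.7 and~3.8]{MRW3}. We include a proof.

\begin{proposition}
\label{prop:WC}
\(\W^C\) is a manageable multiplicative unitary.
\end{proposition}

The pentagon equation will follow from two commutation relations.

\begin{lemma}
We have
\begin{alignat}{2}
\label{eq:R1}
 \hat V_{12}\W^C&=Y_{234}\W_{13}\hat V_{12}
 &\qquad&\text{on }\HH\otimes\LL\otimes\HH\otimes\LL,\\
\label{eq:R2}
 Y_{234}\F_{12}Y_{234}^*&=U_{13}^*\F_{12}Y_{134}
 &\qquad&\text{on }\LL\otimes\LL\otimes\HH\otimes\LL.
\end{alignat}
\end{lemma}

\begin{proof}
By~\eqref{eq:V},
\[
 \hat V_{34}(\W_{13}\hat V_{12})\hat V_{34}^*
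 =\W_{13}\hat V_{14}\hat V_{12}
 =\W_{13}(V_{21}V_{41})^*,
\]
and this commutes with~\(\F_{24}\) by~\eqref{eq:inv}. So \(\W_{13}\hat V_{12}\) commutes with~\(\Phi_{234}\). Now \eqref{eq:UVhat} gives \(Y_{234}\W_{13}\hat V_{12}=U_{23}\W_{13}\hat V_{12}\Phi_{234}=\hat V_{12}\W^C\), which is~\eqref{eq:R1}.

Next, \eqref{eq:pent} and~\eqref{eq:Z} give
\[
 \Phi_{234}\F_{12}\Phi_{234}^*
 =\F_{12}\hat V_{34}^*Z_{24}\F_{14}Z_{24}^*\hat V_{34}
 =\F_{12}U_{23}^*\Phi_{134}U_{23}.
\]
Conjugating by~\(U_{23}\) and using \(U_{23}\F_{12}U_{23}^*=U_{13}^*\F_{12}U_{13}\), we obtain~\eqref{eq:R2}.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:WC}}]
Number the legs of \((\HH\otimes\LL)^{\otimes3}\) from \(1\) to~\(6\), and put \(T=\W^C_{3456}=\W_{35}Y_{456}\). The pentagon equation for~\(\W\) and~\eqref{eq:U} give
\[
 T\W_{13}U_{23}T^*=\W_{13}\W_{15}U_{23}U_{25}.
\]
By~\eqref{eq:R1}, \(T\hat V_{34}^*=\hat V_{34}^*Y_{456}\W_{35}\). Hence \eqref{eq:R2}, applied to the legs \(2,4,5,6\), gives
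\[
 T\Phi_{234}T^*
 =\hat V_{34}^*Y_{456}\F_{24}Y_{456}^*\hat V_{34}
 =\hat V_{34}^*U_{25}^*\F_{24}Y_{256}\hat V_{34}
 =U_{25}^*\Phi_{234}Y_{256}.
\]
The product of the last two displays is \(T\W^C_{1234}T^*=\W^C_{1234}\W^C_{1256}\). Thus \(\W^C\) is multiplicative.

Put \(P=Q\otimes Q_\LL\). Each of \(\W_{13}\), \(U_{23}\), \(\hat V_{34}\) and~\(\F_{24}\) commutes with \(P\otimes P\), and hence so does~\(\W^C\). By~\eqref{eq:Z},
\[
 \W^C=\W_{13}\hat V_{34}^*U_{23}E_{24}\hat V_{34}.
\]
We claim that a \(P\)-transpose of~\(\W^C\) is the unitary
\[
 \widetilde\W^C=\widetilde\W_{13}\hat V_{34}^*\widetilde E_{24}\widetilde U_{23}\hat V_{34}
 \qquad\text{on }\overline\HH\otimes\overline\LL\otimes\HH\otimes\LL.
\]

For bounded operators \(a,a'\), write \(a\sim_Pa'\) if \(\langle u|av\rangle=\langle Pu|a'P^{-1}v\rangle\) for all \(u\in\Dom(P)\) and \(v\in\Dom(P^{-1})\). Equivalently, \(aP\subseteq Pa'\). The first form shows that this relation is preserved by linear combinations and weak operator limits. The second shows that it is preserved by products, and that \(\hat V\sim_P\hat V\) and \(\hat V^*\sim_P\hat V^*\). Moreover, \(a\sim_Qa'\) and \(b\sim_{Q_\LL}b'\) imply \(a\otimes b\sim_Pa'\otimes b'\), because the algebraic tensor product of \(\Dom(Q)\) and \(\Dom(Q_\LL)\) is a core for~\(P\).

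Our claim says that \(\W^C(\xi,\eta)\sim_P\widetilde\W^C(\bar\eta,\bar\xi)\) for all \(\xi,\eta\in\HH\otimes\LL\). It suffices to take \(\xi=x\otimes x'\) and \(\eta=y\otimes y'\). For an orthonormal basis \((e_i)\) of~\(\LL\), we have strongly convergent sums
\begin{align*}
 \W^C(\xi,\eta)
 &=\sum_i\bigl(\W(x,y)\otimes1\bigr)\,\hat V^*
   \bigl(U(x',e_i)\otimes E(e_i,y')\bigr)\hat V,\\
 \widetilde\W^C(\bar\eta,\bar\xi)
 &=\sum_i\bigl(\widetilde\W(\bar y,\bar x)\otimes1\bigr)\,\hat V^*
   \bigl(\widetilde U(\bar e_i,\bar x')\otimes\widetilde E(\bar y',\bar e_i)\bigr)\hat V.
\end{align*}
Corresponding factors are related by~\(\sim_P\), since \(\widetilde\W\), \(\widetilde U\) and~\(\widetilde E\) are transposes of \(\W\), \(U\) and~\(E\). The claim follows.
\end{proof}

\section{The main result}
\label{sec:main}

\begin{theorem}[{\cite[Theorem~5.1]{Roy}}]
\label{thm:main}
Let \(\G=(A,\Delta_A)\) be a regular \(\Cst\)-quantum group, and let \(\F\) be a manageable braided multiplicative unitary over~\(\G\) relative to \((U,V)\). Put
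\[
 B=[(\omega\otimes\id)\F : \omega\in\Bd(\LL)_*],\qquad
 \Delta_B(b)=\F(b\otimes1)\F^*\quad\text{for }b\in B.
\]
Then the following hold.
\begin{enumerate}
\item \(B\) is a separable, nondegenerate \(\Cst\)-subalgebra of~\(\Bd(\LL)\).
\item The formulas \(\beta(b)=U(b\otimes1)U^*\) and \(\hat\beta(b)=V(b\otimes1)V^*\) define actions of \(\G\) and~\(\hat\G\) that make \(B\) a \(\G\)-Yetter--Drinfeld \(\Cst\)-algebra.
\item \(\F\in\UU(\K(\LL)\otimes B)\).
\item \(\Delta_B\) is an arrow \(B\to B\boxtimes B\) in \(\YD(\G)\), and it is the only one with
\begin{equation}
\label{eq:char}
 (\id\otimes\Delta_B)\F=(\id\otimes j_1)(\F)\,(\id\otimes j_2)(\F).
\end{equation}
It is coassociative, \((\Delta_B\boxtimes\id)\Delta_B=(\id\boxtimes\Delta_B)\Delta_B\), and satisfies the cancellation conditions
\begin{equation}
\label{eq:cancel}
 [j_1(B)\Delta_B(B)]=B\boxtimes B=[\Delta_B(B)j_2(B)].
\end{equation}
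\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Parts (1) and (3).}
Let \(C=\Sl(\W^C)\). By Proposition~\ref{prop:WC} and Theorem~\ref{thm:wor}(1), \(\W^C\) is a unitary multiplier of \(\K(\HH\otimes\LL)\otimes C\). So the closed linear space
\[
 J=[\K_3\K_1\K_2C_{34}]\subseteq\Bd(\HH\otimes\LL\otimes\HH\otimes\LL)
\]
satisfies \(J\W^C=J\).

We compute~\(J\). Flip the legs in the second identity of~\eqref{eq:podles} and multiply on the left by the compact operators on~\(\HH\). This gives \([\K_1\hat V^*B_2\hat V]=\K(\HH)\otimes B\). Since \([\K_1\K_2\K_3]\) absorbs \(\W_{13}U_{23}\), two applications of~\eqref{eq:slice} yield
\begin{align*}
 J&=[\K_1\K_2\K_3\W^C\K_1\K_2]
   =[\K_1\K_2\K_3\hat V_{34}^*\F_{24}\hat V_{34}\K_2]\\
  &=[\K_1\K_2\K_3\hat V_{34}^*B_4\hat V_{34}]
   =\K(\HH\otimes\LL\otimes\HH)\otimes B.
\end{align*}
In particular, \(J\) absorbs every unitary acting on the first three legs. The invariance~\eqref{eq:inv} gives \(\hat V_{34}^*\F_{24}\hat V_{34}=V_{43}\F_{24}V_{43}^*=V_{23}^*\F_{24}V_{23}\), so that
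\[
 \W^C=(\W_{13}U_{23}V_{23}^*)\,\F_{24}\,V_{23}.
\]
Therefore \(J\W^C=J\) implies \(J\F_{24}=J\). Removing the legs \(1\) and~\(3\), we obtain
\begin{equation}
\label{eq:key}
 (\K(\LL)\otimes B)\F=\K(\LL)\otimes B,
 \quad\text{and hence}\quad
 (\K(\LL)\otimes B)\F^*=\K(\LL)\otimes B.
\end{equation}

Multiply the second identity on the right by~\(\K_1\). By~\eqref{eq:slice},
\[
 \K(\LL)\otimes B=[B_2\K_1\F^*\K_1]=\K(\LL)\otimes[BB^*].
\]
Thus \(B=[BB^*]\). The right-hand side is self-adjoint, so \(B^*=B\) and then \([BB]=B\). Hence \(B\) is a \(\Cst\)-algebra. It is separable because \(\Bd(\LL)_*\) is. If \(B\xi=0\), then \(\F(y\otimes\xi)=0\) for all \(y\in\LL\), and so \(\xi=0\). Thus \(B\) is nondegenerate, and (1) is proved. The first identity in~\eqref{eq:key} and the adjoint of the second give~(3).

\smallskip
\textbf{Part (2).}
The map~\(\beta\) is an injective \(^*\)-homomorphism. Taking adjoints in~\eqref{eq:podles} gives the Podle\'s condition \([\beta(B)A_2]=B\otimes A\). Multiplying it by~\(B_1\), we get \([\beta(B)(B\otimes A)]=B\otimes A\), so \(\beta\in\Mor(B,B\otimes A)\). Both \((\beta\otimes\id)\beta(b)\) and \((\id\otimes\Delta_A)\beta(b)\) are the conjugate of~\(b_1\) by \(U_{12}U_{13}\). Hence \(\beta\) is an action, and so is~\(\hat\beta\) by the same argument.

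The two sides of~\eqref{eq:YD} are the conjugates of~\(b_1\) by \(V_{12}U_{13}\) and by \(\W_{23}U_{13}V_{12}\). They agree by~\eqref{eq:UV}, because \(\W_{23}\) commutes with~\(b_1\).

\smallskip
\textbf{Part (4).}
By (1) and~(2), the algebra \(B\boxtimes B\) is defined and is realised as in Section~\ref{sec:YD}. By~(3), the operators
\[
 F^{(1)}=(\id\otimes j_1)\F=\F_{12},\qquad
 F^{(2)}=(\id\otimes j_2)\F=Z_{23}\F_{13}Z_{23}^*
\]
are unitary multipliers of \(\K(\LL)\otimes(B\boxtimes B)\), and \(\K(\LL)\otimes j_i(B)\) absorbs~\(F^{(i)}\). The braided pentagon equation~\eqref{eq:pent} is exactly~\eqref{eq:char}. Slicing it gives
\[
 \Delta_B\bigl((\omega\otimes\id)\F\bigr)=(\omega\otimes\id)(F^{(1)}F^{(2)}).
\]
Hence \(\Delta_B\) takes values in \(\Mult(B\boxtimes B)\) and is determined by~\eqref{eq:char}. Furthermore,
\begin{align*}
 \K(\LL)\otimes[j_1(B)\Delta_B(B)]
 &=[j_1(B)_{23}\K_1F^{(1)}F^{(2)}\K_1]
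  =[j_1(B)_{23}\K_1F^{(2)}\K_1],\\
 \K(\LL)\otimes[\Delta_B(B)j_2(B)]
 &=[\K_1F^{(1)}F^{(2)}\K_1j_2(B)_{23}]
  =[\K_1F^{(1)}\K_1j_2(B)_{23}].
\end{align*}
Both right-hand sides equal \(\K(\LL)\otimes[j_1(B)j_2(B)]\), which proves~\eqref{eq:cancel}. Then \(\Delta_B\) is nondegenerate, since
\[
 [\Delta_B(B)(B\boxtimes B)]=[\Delta_B(B)j_2(B)(B\boxtimes B)]=B\boxtimes B.
\]

As \(U_{23}\) commutes with~\(b_1\), the invariance~\eqref{eq:inv} gives
\[
 (\Delta_B\otimes\id)\beta(b)
 =\F_{12}U_{13}U_{23}\,b_1\,U_{23}^*U_{13}^*\F_{12}^*
 =U_{13}U_{23}\,\Delta_B(b)_{12}\,U_{23}^*U_{13}^*.
\]
The same holds with \(\hat\beta\) and~\(V\). So \(\Delta_B\) is an arrow in \(\YD(\G)\).

Finally, let \(k_1,k_2,k_3\) be the canonical embeddings of~\(B\) into \(B\boxtimes B\boxtimes B\). Applying~\eqref{eq:char} twice shows that both \(\id\otimes(\Delta_B\boxtimes\id)\Delta_B\) and \(\id\otimes(\id\boxtimes\Delta_B)\Delta_B\) send~\(\F\) to
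\[
 (\id\otimes k_1)(\F)\,(\id\otimes k_2)(\F)\,(\id\otimes k_3)(\F).
\]
Slicing the first leg proves coassociativity.
\end{proof}

\subsection{The role of regularity}

The proof also shows what is needed when \(\G\) is not regular.

\begin{corollary}
Let \(\F\) be a manageable braided multiplicative unitary over an arbitrary \(\Cst\)-quantum group~\(\G\). The conclusions \textup{(1)--(4)} of Theorem~\textup{\ref{thm:main}} hold if and only if the linear space \(B=\Sl(\F)\) satisfies~\eqref{eq:podles}. The second identity in~\eqref{eq:podles} alone implies \textup{(1)} and~\textup{(3)}.
\end{corollary}

\begin{proof}
Regularity entered the proof of Theorem~\ref{thm:main} only through~\eqref{eq:podles}, and the proof of (1) and~(3) used only its second identity. Conversely, if (1) and~(2) hold, then \eqref{eq:podles} consists of the adjoints of the Podle\'s conditions for \(\beta\) and~\(\hat\beta\).
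\end{proof}

\end{document}
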